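\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\join}{Join}
\DeclareMathOperator{\locus}{loc}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\TC}{TC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Tangent cones to loci of chains]{An elementary approach to
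  tangent cones of chains of minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The chains of minimal rational curves that start at a general point
  of a uniruled manifold sweep out an increasing sequence of
  subvarieties. Hwang and Kebekus related the tangent cones of these
  subvarieties to the secant varieties of the variety of minimal
  rational tangents. We give short proofs of their three theorems,
  under the original hypotheses, by computing difference quotients in a
  coordinate chart. The proofs need no intersection theory, no
  splitting type of minimal rational curves, and no smoothness of the
  variety of minimal rational tangents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a Fano manifold $X$ of Picard number 1, two general points can be
linked by a chain of minimal rational curves, and the number of curves
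required enters into bounds for the degree of $X$ and for
multiplicities of divisors, see e.g.~\cite{K96}, \cite{HK05} and
\cite{Wat11}. One therefore wants to know the dimension $d_k$ of the
locus that chains of $k$ curves reach from a general point $x$. Hwang
and Kebekus \cite{HK05} studied this locus through its tangent cone at
$x$, which they compared with the secant varieties of the variety of
minimal rational tangents $\sC_x$. Their main results are recalled as
Theorems~\ref{thm:main1}--\ref{thm:main3} below.

The proofs in \cite{HK05} use three different sets of tools. The first
theorem rests on the splitting type of $T_X$ along a general minimal
curve and on the irreducibility of a union of tangent cones. The second
is obtained by blowing up a possibly non-reduced point of a ruled
surface and computing intersection numbers on the resulting singular
surface. The third requires the smoothness of the variety of minimal
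rational tangents at special points of $X$, and a rank-two subbundle of
$T_X$ that carries a limiting plane from such a point back to $x$. The
survey of Kebekus and Sol\'a Conde \cite[thm.~2.33]{KS06} sketches the
proof of the first theorem, and an easier argument for the inclusion of
the first secant variety in the second theorem, see also
\cite[sect.~4]{Wat11}. That argument sweeps out a smooth surface germ
by moving one curve along another, and is given for chains of length
two.

The purpose of this note is to prove all three theorems by first-order
calculus. Theorem~\ref{thm:main2} becomes the one-line computation
\eqref{eq:sum}. Theorems~\ref{thm:main1} and \ref{thm:main3} both
follow from Lemma~\ref{lem:zero}: a vector field along a minimal curve
that has a zero takes its values in the cone over the secant variety.
The main new step is the way in which such a vector field is found in
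Theorem~\ref{thm:main3}. If two lines leave the points $x$ and $y$ at
time $t=0$ and meet at time $t=1$, their difference at time $t$ is
$(1-t)(y-x)$. The direction of this chord does not depend on $t$. When
the two lines come together, the chords therefore converge to a
\emph{constant} vector field that is tangent to $X$, and a constant
vector field vanishes at infinity.

Several ideas are taken from earlier work. The surface that underlies
\eqref{eq:sum} is the one used in \cite{HK05} and \cite{KS06}. From
\cite{HK05} we also keep the plan of passing to the limit from secant
varieties at nearby points, and of distinguishing two ways in which a
chain of two lines can degenerate. Lemma~\ref{lem:zero} is a form of
the familiar computation of the tangent spaces of $\sC_x$,
\cite[prop.~1.4]{Hwa01}; we include its proof. All that we quote about
rational curves is contained in Fact~\ref{fact:H}, namely basic
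deformation theory and the theorem of Kebekus on which the definition
of the tangent morphism already depends.

\section{Loci of chains}

We work over $\C$. As in \cite[II.2]{K96}, $\RatCurves^n(X)$ is the
normalized parameter space of rational curves on $X$. The hypotheses
and definitions are those of \cite{HK05}.

\begin{assumption}\label{ass:main}
  Throughout, $X$ is a projective manifold and $\sK$ is an irreducible
  component of $\RatCurves^n(X)$ whose members cover a dense subset of
  $X$. For general $x \in X$, the subvariety $\sK_x \subset \sK$ of
  curves through $x$ is compact and irreducible.
\end{assumption}

\begin{defn}\label{def:loc}
  Let $x \in X$ be general and put $\locus^0(x) := \{x\}$. For $k \geq
  0$, let $\locus^{k+1}(x)$ be the closure of the set swept out by the
  general members of $\sK_y$, where $y$ runs through the general points
  of $\locus^k(x)$. The number $d_k := \dim \locus^k(x)$ is the $k$-th
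  \emph{spanning dimension}.
\end{defn}

These loci are irreducible, see Lemma~\ref{lem:loc}. Because $\sK_x$ is
compact and irreducible, $\locus^1(x)$ is simply the union of all
members of $\sK_x$.

\section{Statement of the results}

\subsection{Minimal rational tangents and their secants}

We write $T_x$ for the tangent space of $X$ at $x$, and $\P(T_x)$ for
the space of lines in $T_x$. The affine cone over a closed set $A
\subset \P(T_x)$ is denoted by $\widehat A \subset T_x$.

\begin{defn}
  For general $x$, the \emph{variety of minimal rational tangents}
  $\sC_x \subset \P(T_x)$ is the closure of the set of tangent
  directions at $x$ of those members of $\sK_x$ that are smooth at $x$.
\end{defn}

Equivalently, $\sC_x$ is the image of the tangent morphism, see
Remark~\ref{rem:tau}.

\begin{defn}
  The \emph{join} of two closed sets $A, B \subset \P(T_x)$ is the set
  $\join(A,B)$ whose affine cone is the closure of $\widehat A +
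  \widehat B$. The \emph{secant varieties} of $A$ are $S^0A := A$ and
  $S^kA := \join(A, S^{k-1}A)$.
\end{defn}

\begin{notation}
  For $k \geq 1$, let $\sC_x^k \subset \P(T_x)$ be the projectivized
  tangent cone of $\locus^k(x)$ at $x$, considered as a set. Its
  dimension is $d_k-1$. A rational curve is called \emph{nodal at $x$}
  if at least two points of its normalization map to $x$.
\end{notation}

\subsection{Main results}

The following are \cite[thms.~3.11, 3.12 and 3.14]{HK05}. In all three,
Assumption~\ref{ass:main} is in force and $x$ is a general point of
$X$.

\begin{thm}\label{thm:main1}
  There are inclusions $\sC_x \subset \sC_x^1 \subset S^1\sC_x$. The
  first is an equality if no member of $\sK_x$ is nodal at $x$.
\end{thm}

\begin{thm}\label{thm:main2}
  The inclusion $\join(\sC_x, \sC_x^k) \subset \sC_x^{k+1}$ holds for
  all $k \geq 1$. Consequently, $S^k\sC_x \subset \sC_x^{k+1}$ and
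  $d_{k+1} \geq \dim S^k\sC_x + 1$.
\end{thm}

\begin{thm}\label{thm:main3}
  Suppose that the members of $\sK$ are lines in some projective
  embedding $X \subset \P_N$. Then $\sC_x^2 = S^1\sC_x$, and hence $d_2
  = \dim S^1\sC_x + 1$.
\end{thm}

\section{Facts used in the proofs}

\subsection{Tangent cones}

Let $Y \subset X$ be a closed subvariety through $x$. Its projectivized
tangent cone is the intersection of the strict transform of $Y$ with
the exceptional divisor $\P(T_x)$ of the blow-up $\tilde X \to X$ of
$x$, \cite[lect.~20]{Har95}. In coordinates centered at $x$, this means
that the affine tangent cone $\TC_x(Y) \subset T_x$ consists of the
limits
\begin{equation}\label{eq:cone}
  v = \lim_{j \to \infty} \frac{y_j}{\eps_j},
  \qquad y_j \in Y, \quad \eps_j \in \C^*, \quad \eps_j \to 0.
\end{equation}
Coordinates of an ambient manifold serve equally well. After a small
perturbation, the $y_j$ can be taken in any given dense constructible
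subset of $Y$. In the proof of Theorem~\ref{thm:main1} we need an arc
instead of a sequence. Here $\Delta \subset \C$ is a small disk about
$0$.

\begin{lem}\label{lem:arc}
  Let $q : W \to Y$ be a surjective morphism of projective varieties
  and $0 \neq v \in \TC_x(Y)$. Then there are a holomorphic arc $\alpha
  : \Delta \to W$ and an integer $m \geq 1$ with $q(\alpha(s)) = s^m v
  + O(s^{m+1})$.
\end{lem}

\begin{proof}
  Away from $q^{-1}(x)$, the map $q$ lifts to $\tilde X$. The closure
  $\Gamma \subset W \times \tilde X$ of the graph of this lift is
  compact, so it contains a point over $[v]$. Take an irreducible curve
  in $\Gamma$ that passes through this point and meets the graph, and
  parameterize one of its branches there. This gives the claim up to a
  non-zero factor, which we remove by rescaling $s$.
\end{proof}

\subsection{Parameterized rational curves}

Let $t$ be the coordinate on $\P_1 = \C \cup \{\infty\}$. Let $H$ be
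the space of birational parameterizations $f : \P_1 \to X$ of members
of $\sK$, that is, the component of $\Hom^n_{bir}(\P_1,X)$ over $\sK$.
Write $e : H \to X$ for the map $f \mapsto f(0)$, and $H_y :=
e^{-1}(y)$.

\begin{fact}\label{fact:H}
  The space $H$ is a principal $\Aut(\P_1)$-bundle over $\sK$, and the
  associated $\P_1$-bundle is the universal family,
  \cite[II.2.15]{K96}. There is a dense Zariski-open set $X^\circ
  \subset e(H)$ such that every $f \in e^{-1}(X^\circ)$ has the
  following properties.
  \begin{enumerate}
  \item $H$ is smooth at $f$ with tangent space $H^0(\P_1, f^*T_X)$,
    and the differential $\sigma \mapsto \sigma(0)$ of $e$ is
    surjective, \cite[II.1.7, II.3.4, II.3.5 and II.3.10]{K96}.
  \item $f'(0) \neq 0$, \cite[thm.~3.3]{Keb02}.
  \end{enumerate}
\end{fact}

The remainder of this subsection translates the definitions into
statements about $H$. In doing so, we shrink $X^\circ$ when necessary.

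\begin{rem}\label{rem:tau}
  For $y \in X^\circ$, the manifold $\tilde\sK_y := H_y/\Aut(\P_1,0)$
  is finite over $\sK_y$. The maps $f$ whose image is singular at
  $f(0)$ are nowhere dense in $H$, hence in the general fiber $H_y$. So
  $\tilde\sK_y$ is the normalization of $\sK_y$, and $f \mapsto
  [f'(0)]$ induces the usual tangent morphism $\tilde\sK_y \to \sC_y$,
  cf.~\cite[thm.~3.4]{Keb02}. We may thus assume for all $y \in
  X^\circ$ that $\tilde\sK_y$ is projective, that $H_y$ is irreducible,
  and that the affine cones over $\sC_y$ and $S^1\sC_y$ are
  $$
  \hC_y = \{ f'(0) : f \in H_y \} \cup \{0\}
  \qquad \text{and} \qquad
  \hS_y := \overline{\hC_y + \hC_y}.
  $$
\end{rem}

\begin{lem}\label{lem:closed}
  After shrinking $X^\circ$, the union of the cones $\hS_y$ is closed
  in $T_X|_{X^\circ}$.
\end{lem}

\begin{proof}
  The union $\Sigma$ of the sets $\hC_y + \hC_y$ is constructible. For
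  each component $Z$ of $\overline\Sigma$ we therefore have $\dim (Z
  \setminus \Sigma) < \dim Z$. By the theorem on fiber dimensions,
  $\Sigma \cap T_y$ is dense in $\overline\Sigma \cap T_y$ for general
  $y$. In other words, $\overline\Sigma \cap T_y = \hS_y$.
\end{proof}

From now on $X^\circ$ is fixed, and $x \in X^\circ$.

\begin{lem}\label{lem:loc}
  For $k \geq 0$, the locus $\locus^{k+1}(x)$ is irreducible, contains
  $x$, and is the closure of the union of all members of $\sK$ that
  meet $\locus^k(x) \cap X^\circ$.
\end{lem}

\begin{proof}
  By induction, $Y^\circ := \locus^k(x) \cap X^\circ$ is irreducible
  and contains $x$. Over $X^\circ$, the map $e$ is open and has
  irreducible fibers. Hence $e^{-1}(Y^\circ)$ is irreducible, and the
  parameterizations of the curves used in Definition~\ref{def:loc} are
  dense in it. So $\locus^{k+1}(x)$ is the closure of the image of
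  $e^{-1}(Y^\circ) \times \P_1$ in $X$.
\end{proof}

\subsection{Vector fields with a zero}

\begin{lem}\label{lem:zero}
  Let $y \in X^\circ$ and $f \in H_y$. If $\sigma \in H^0(\P_1,
  f^*T_X)$ vanishes at $\infty$, then $\sigma(0) \in \hS_y$.
\end{lem}

\begin{proof}
  The section $t\sigma$ is holomorphic on $\P_1$ and vanishes at $0$.
  By Fact~\ref{fact:H}(1), it is the velocity at $\eps = 0$ of an arc
  $f_\eps$ in the manifold $H_y$, with $f_0 = f$. Interchanging the
  derivatives with respect to $t$ and $\eps$, we find
  $$
  \sigma(0) = \frac{\partial (t\sigma)}{\partial t}\Big|_{t=0}
  = \lim_{\eps \to 0} \frac{f_\eps'(0) - f'(0)}{\eps}.
  $$
  Each of the quotients lies in $\hC_y + \hC_y$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main1}--\ref{thm:main3}}

All computations take place in coordinates centered at $x$.

\subsection{Proof of Theorem~\ref{thm:main1}}

For $f \in H_x$, the vector $f'(0) = \lim f(\eps)/\eps$ lies in
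$\TC_x(\locus^1(x))$. Thus $\sC_x \subset \sC_x^1$.

Now let $[v] \in \sC_x^1$. The universal $\P_1$-bundle $W$ over
$\tilde\sK_x$ maps onto $\locus^1(x)$, and the marked points form a
section that maps to $x$. Apply Lemma~\ref{lem:arc} to $W$, and
trivialize the bundle along the arc so that this section is $t=0$. We
obtain a holomorphic family of maps $f_s \in H_x$ and a holomorphic map
$a : \Delta \to \P_1$ with
$$
\gamma(s) := f_s(a(s)) = s^m v + O(s^{m+1}).
$$

\subsubsection*{Case 1: $a(0) = 0$}
Here $\gamma(s) = a(s)\bigl(f_0'(0) + O(s)\bigr)$. Since $f_0'(0) \neq
0$, it follows that $[v] = [f_0'(0)] \in \sC_x \subset S^1\sC_x$.

\subsubsection*{Case 2: $a(0) \neq 0$}
Here $f_0$ maps both $0$ and $a(0)$ to $x$, so this case occurs only if
some member of $\sK_x$ is nodal at $x$. Reparameterize the curves,
holomorphically in $s$, so that $f_s(\infty) = x$ and $f_s(0) =
\gamma(s)$. The section $\partial f_s/\partial s$ of $f_s^*T_X$ then
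vanishes at $\infty$, and Lemma~\ref{lem:zero} gives $\gamma'(s) \in
\hS_{\gamma(s)}$ for small $s$. By Lemma~\ref{lem:closed},
$$
v = \lim_{s \to 0} \frac{\gamma'(s)}{m s^{m-1}} \in \hS_x.
$$
Together, the two cases prove both assertions. \qed

\subsection{Proof of Theorem~\ref{thm:main2}}

Let $v = \lim y_j/\eps_j \in \TC_x(\locus^k(x))$ be as in
\eqref{eq:cone}, and let $w = f'(0)$ with $f \in H_x$. The submersion
$e$ has a local holomorphic section $y \mapsto f_y$ with $f_x = f$.
Since $f_y(0) = y$, we can write
$$
f_y(t) = y + t\,\Psi(y,t),
$$
where $\Psi$ is holomorphic near $(x,0)$ and $\Psi(x,0) = w$. For large
$j$, the points $f_{y_j}(\eps_j)$ lie in $\locus^{k+1}(x)$ by
Lemma~\ref{lem:loc}, and
\begin{equation}\label{eq:sum}
  \frac{f_{y_j}(\eps_j)}{\eps_j}
  = \frac{y_j}{\eps_j} + \Psi(y_j, \eps_j) \longrightarrow v + w.
\end{equation}
Hence $v + w \in \TC_x(\locus^{k+1}(x))$. These sums are dense in the
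cone over the join, so $\join(\sC_x, \sC_x^k) \subset \sC_x^{k+1}$.
Starting from $\sC_x \subset \sC_x^1$, induction gives $S^k\sC_x
\subset \sC_x^{k+1}$, and the bound for $d_{k+1}$ follows by taking
dimensions. \qed

\subsection{Proof of Theorem~\ref{thm:main3}}\label{sec:lines}

By Theorem~\ref{thm:main2}, it is enough to show that every $v \in
\TC_x(\locus^2(x))$ lies in $\hS_x$. By Lemma~\ref{lem:loc}, we can
represent $v$ as in \eqref{eq:cone} by points $y_j$ that are ends of
actual chains: there are points $g_j \in X^\circ$ and lines $G_j, F_j
\in \sK$ with
$$
x, g_j \in G_j \qquad \text{and} \qquad g_j, y_j \in F_j.
$$
Passing to a subsequence, we may assume that $G_j \to G \in \sK_x$ and
$g_j \to g \in G$. Choose an affine chart $\C^N \subset \P_N$ that has
origin $x$ and contains $g$. It contains $g_j$ and $y_j$ for large $j$,
and $v = \lim y_j/\eps_j$ in $\C^N$.

\subsubsection*{Case 1: $g = x$}
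The vectors $g_j$ and $y_j - g_j$ are parallel to the lines $G_j$ and
$F_j$, both of which pass through $g_j$. Hence
$$
\frac{y_j}{\eps_j} = \frac{g_j}{\eps_j} + \frac{y_j - g_j}{\eps_j}
\in \hC_{g_j} + \hC_{g_j}.
$$
As $g_j \to x$, Lemma~\ref{lem:closed} gives $v \in \hS_x$.

\subsubsection*{Case 2: $g \neq x$}
The map $f(t) = tg$ parameterizes $G$, so $f \in H_x$. Fix $t \in \C
\setminus \{1\}$. The points
$$
t g_j \in G_j \qquad \text{and} \qquad t g_j + (1-t) y_j \in F_j
$$
lie on $X$ and converge to $tg$. For every polynomial $P$ that vanishes
on $X \cap \C^N$, we therefore have
$$
0 = \frac{P\bigl(t g_j + (1-t) y_j\bigr) - P(t g_j)}{\eps_j}
\longrightarrow (1-t)\, dP_{tg}(v).
$$
Thus $v$ is tangent to $X$ at $tg$. The constant vector field $v$ on
$\C^N$ extends to a vector field on $\P_N$ that vanishes on the
hyperplane at infinity, because translations fix this hyperplane
pointwise. Its restriction to $G$ lies in the subbundle $T_X|_G$ at all
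but finitely many points, hence everywhere. It is therefore a section
$\sigma$ of $f^*T_X$ with $\sigma(0) = v$ and $\sigma(\infty) = 0$, and
Lemma~\ref{lem:zero} gives $v \in \hS_x$. \qed

\section{An example}

Both cases of Section~\ref{sec:lines} can be seen on a Grassmannian in
its Pl\"ucker embedding. Identify a neighborhood of $x$ with a space of
matrices $A \otimes B$, where $\dim A, \dim B \geq 2$ and $x = 0$. Two
distinct matrices are joined by a line of $X$ exactly when their
difference has rank one. Let $a, a' \in A$ and $b, b' \in B$ be
linearly independent pairs.

The chains with middle point $\eps\, a \otimes b$ and end point $\eps(a
\otimes b + a' \otimes b')$ belong to Case~1. They produce the vector
$a \otimes b + a' \otimes b'$, which lies on a chord of the Segre
variety $\sC_x$. The chains with the fixed middle point $-a \otimes b$
and end point
$$
(a + \eps a') \otimes (b + \eps b') - a \otimes b
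$$
belong to Case~2. They produce the vector $a' \otimes b + a \otimes
b'$, which is tangent to $\hC_x$ at $a \otimes b$.

Theorem~\ref{thm:main3} does not extend to chains of three lines:
homogeneous contact manifolds give examples with $S^2\sC_x \neq
\sC_x^3$. For these, and for the computation of $d_k$ on other classes
of Fano manifolds, see \cite[sect.~6]{HK05}.

\end{document}
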